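\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\Str}{\Omega^{\mathrm{String}}_{10}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Example}[thm]{Example}
\newenvironment{ex}{\begin{Example}\rm}{\end{Example}}

\begin{document}
\title{\bf Exotic $3$-sphere bundles over the $7$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We decide which linear $S^3$-bundles over $S^7$ absorb an exotic sphere,
answering a question of Cavenaghi and Speran\c ca. More generally, we
classify up to diffeomorphism the closed simply connected manifolds with
the cohomology of $S^3\times S^7$. Each of them is homeomorphic to a
manifold of nonnegative sectional curvature.
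\end{abstract}

By a theorem of A.~Borel and J.-P.~Serre~\cite{BS}, the clutching map
$\omega\co S^6\to S^3$ of the principal bundle $Sp(2)\to S^7$ generates
$\pi_6(S^3)\cong\Z_{12}$. The oriented rank $4$ vector bundles over $S^7$
are therefore the $144$ bundles $\xi_{r,s}$ with clutching maps
\[
z\mapsto\bigl(v\mapsto \omega(z)^r\,v\,\omega(z)^{-s}\bigr),
\qquad z\in S^6,\quad v\in\mathbb H,\quad r,s\in\Z_{12}.
\]
Let $M_{r,s}$ be the total space of the sphere bundle of $\xi_{r,s}$, so
that $M_{1,0}=Sp(2)$. The group $\Theta_{10}$ of homotopy $10$-spheres is
cyclic of order $6$. For $\Sigma\in\Theta_{10}$ of order $3$,
L.~Cavenaghi and L.~Speran\c ca~\cite{CS} constructed metrics of positive
Ricci curvature on $M_{r,s}\#\Sigma$, and left open whether this manifold
is diffeomorphic to $M_{r,s}$. (Their $P^{10}_{m,n}$ is our $M_{n,-m}$.)
Here is the answer.

\begin{thm}\label{inertia}
Let $\Sigma\in\Theta_{10}$ have order $3$. Then $M_{r,s}\#\Sigma$ is
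diffeomorphic to $M_{r,s}$ if and only if
$r\equiv s\not\equiv 0\pmod 3$. The manifolds $M_{r,s}$ fall into exactly
$14$ diffeomorphism types and $10$ homeomorphism types. In particular,
$M_{2,1}$ is homeomorphic but not diffeomorphic to $Sp(2)$.
\end{thm}

The principal bundles $M_{r,0}$ are the manifolds studied by P.~Hilton and
J.~Roitberg~\cite{HR}, and M.~Curtis and G.~Mislin~\cite{CM} found that the
$M_{r,s}$ have ten homotopy types. A product of spheres absorbs no exotic
sphere~\cite{Sch}. For bundles with a section, absorption is governed by
the plumbing pairing~\cite{DS}, whose values in dimension $10$ include the
spheres of order $3$~\cite{Fr}. So the case $r=s$ of Theorem~\ref{inertia}
is essentially classical, and the issue is to handle the bundles without
a section.

We deduce Theorem~\ref{inertia} from a classification of the class $\CC$ of
all closed, oriented, simply connected smooth manifolds with the integral
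cohomology of $S^3\times S^7$. Three invariants are involved.

A manifold $M\in\CC$ has the homotopy type of a complex
$S^3\cup e^7\cup e^{10}$. Let $x\in H^3(M)$ be dual to the $3$-cell, and
orient the $7$-cell so that it is Poincar\'e dual to $x$. Its attaching map
is the first invariant, $d(M)\in\pi_6(S^3)\cong\Z_{12}$. This does not
depend on the sign of $x$, because a map of degree $-1$ acts by $-1$ on the
homotopy groups of the Lie group $S^3$. The homotopy sequence of the bundle
shows that, for a suitable identification of $\pi_6(S^3)$ with $\Z_{12}$,
we have $d(M_{r,s})=r-s$. The second invariant is the $\alpha$-invariant
$\alpha(M)\in\Z_2$ of the unique spin structure.

The third invariant comes from string bordism. Since $H^4(M)=0$, the
manifold $M$ has a string structure $\sigma$, and its string structures are
the $\sigma+nx$ with $n\in\Z$. The bordism group $\Str$ is cyclic of order
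$6$. Given a surjection $\beta\co\Str\to\Z_3$, put
\[
f(n)=\beta[M,\sigma+nx].
\]
We shall see that for one of the two choices of $\beta$, which we then fix,
this function always has the form $f(n)=d(M)n^2+\ell n+c$ with
$\ell,c\in\Z_3$. Let $\mu(M)\in\Z_3$ be the critical value of this
polynomial, that is, its value at any zero of $2d(M)n+\ell$. If there is no
such zero, we set $\mu(M)=\infty$. A different choice of $\sigma$ and $x$
replaces $f(n)$ by $f(\pm n+k)$, and leaves $\mu(M)$ unchanged.

\begin{thm}\label{main}
Two manifolds in $\CC$ are orientation-preservingly diffeomorphic if and
only if they have the same $d$, $\alpha$ and $\mu$. Every manifold in $\CC$
has the form $M_{r,s}\#\Sigma$ with $\Sigma\in\Theta_{10}$, and its
invariants are $d=r-s$, $\alpha=\alpha(\Sigma)$, and
\[
\mu=
\begin{cases}
\infty & \text{if } r\equiv s\not\equiv 0\pmod 3,\\
\beta(\Sigma)-(r-s)(r+s)^2 & \text{otherwise.}
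\end{cases}
\]
Reversing the orientation replaces $(d,\alpha,\mu)$ by $(-d,\alpha,-\mu)$,
where $-\infty=\infty$.
\end{thm}

\begin{ex}
The triples that occur are the $72$ with $\mu\ne\infty$, and the $8$ with
$\mu=\infty$ and $3\mid d$. Exactly $8$ of these $80$ triples are fixed by
orientation reversal, so $\CC$ consists of $44$ unoriented diffeomorphism
types. Six of them are homeomorphic to $Sp(2)$, and two of the six are
linear sphere bundles over $S^7$.
\end{ex}

The idea of distinguishing smooth structures by the bordism classes of all
framings goes back to S.~Novikov~\cite{Nov}, and framings of sphere bundles
over spheres were studied by L.~Smith~\cite{Smi}. The main input in our
proof is his theorem that $Sp(2)$, with its left invariant framing, has
nonzero $3$-component in $\pi_{10}^s$ (see also~\cite{Oss}). We use it to
compute $f$ for $Sp(2)$. All other cases are then reached by fiber
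connected sum, which allows one to move characteristic classes between a
manifold and a bundle. The resulting group is a close relative of the group
of diffeomorphisms of $S^3\times S^6$ considered in~\cite{Lev}.

The classification bears on the question of J.~Cheeger and
D.~Gromoll~\cite{CG} whether every vector bundle over a sphere has a
complete metric with $\sec\ge 0$. Over $S^7$ only the bundles of rank $3$
and $4$ can be nontrivial. K.~Grove and W.~Ziller~\cite{GZ} obtained such
metrics on all bundles of rank $3$, on $88$ of the $\xi_{r,s}$, and on the
corresponding sphere bundles. Their construction in fact covers $112$ of
the $\xi_{r,s}$, and Theorem~\ref{main} identifies what is left.

\begin{prop}\label{bundles}
\textup{(a)} If $rs\not\equiv -1\pmod 3$, then $M_{r,s}$ and the total
space of $\xi_{r,s}$ admit complete metrics with $\sec\ge 0$.

\textup{(b)} For the other $32$ pairs $(r,s)$ the manifolds $M_{r,s}$ form
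four diffeomorphism types. These are homeomorphic to $M_{d,0}$, where
$d=1,2,4,5$, and are not diffeomorphic to any of the sphere bundles in
\textup{(a)}.

\textup{(c)} If the total space of $\xi_{r,s}$ admits a complete metric
with $\sec\ge 0$, then so does $M_{r,s}$.
\end{prop}

\begin{cor}\label{curv}
Every linear sphere bundle over $S^7$, and every $M\in\CC$, is homeomorphic
to a closed manifold with $\sec\ge 0$. Moreover, $M\times S^k$ admits a
metric with $\sec\ge 0$ for all $M\in\CC$ and $k\ge 10$.
\end{cor}

In the last assertion the metric is transplanted by the stable equivalence
of B.~Mazur~\cite{Maz}, as was done for open manifolds by
I.~Belegradek~\cite{Bel}.

We stress that the question of Cheeger and Gromoll for $S^7$ is not settled
here. We do not know whether the $32$ vector bundles in
Proposition~\ref{bundles}(b), or their sphere bundles, admit $\sec\ge 0$.
The proposition shows that a positive answer would produce a nonnegatively
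curved exotic $Sp(2)$.

Besides Smith's theorem and simply connected surgery~\cite{Bro}, we use the
following standard facts. The group $\pi_9(S^3)$ has order
$3$~\cite{Tod}. The homomorphism $J\co\pi_9(SO)\to\pi_9^s$ is
injective, $\pi_3(G/O)=\pi_7(G/O)=0$, and $\pi_{10}(G/O)$ has order
$6$~\cite{Ada, Tod}. The natural maps
$\Theta_{10}\to\pi_{10}^s\to\Str$ are isomorphisms between cyclic groups of
order $6$; see~\cite{KM} for the first and~\cite{Hil, Hop} for the second.
Finally, $\alpha$ is nonzero on $\Theta_{10}$~\cite{Hit}, so that
$(\alpha,\beta)\co\Theta_{10}\to\Z_2\oplus\Z_3$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{main}]
A {\it marking} of $M\in\CC$ is an orientation-preserving embedding
$e\co S^3\times D^7\to M$ that induces an isomorphism on $H_3$. It
determines a generator $x\in H^3(M)$. String structures on $M$ restrict
bijectively to those on $S^3\times D^7$, so $e$ also determines a string
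structure $\sigma$, namely the one whose restriction extends over
$D^4\times D^7$. Thus a marked manifold has a well-defined function
$f\co\Z\to\Z_3$. Let $\GG$ be the set of marked manifolds up to
diffeomorphisms that commute with the markings. We mark $M_{r,s}$ by an
oriented linear trivialization over an oriented disk in $S^7$.

{\it First, we add marked manifolds.} Choose three disjoint, positively
parametrized disks $D_0,D_1,D_2\subset S^7$. Given marked manifolds $M_1$,
$M_2$, remove $S^3\times D_i$ from $S^3\times S^7$ for $i=1,2$. In its
place glue the complement in $M_i$ of the interior of the marking, using
the marking and a fixed reflection of $S^6$. Mark the result by
$S^3\times D_0$ and call it $M_1+M_2$. By the van Kampen and
Mayer--Vietoris theorems it lies in $\CC$. The disk theorem in $S^7$ shows
that $\GG$ becomes a commutative monoid with zero element $S^3\times S^7$.
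Clutching maps add under connected sum of the bases, so
\[
M_{r,s}+M_{r',s'}=M_{r+r',s+s'}.
\]
Adding $(S^3\times S^7)\#\Sigma$ amounts to taking the connected sum with
$\Sigma$. In particular, all the $M_{r,s}\#\Sigma$ are invertible in $\GG$.

The invariants $d$, $\alpha$, $f$ are additive. To see this, attach
$S^3\times D^7\times[0,1]$ to $(M_1\sqcup M_2)\times[0,1]$ along the two
markings. This gives a bordism $W$ from $M_1\sqcup M_2$ to $M_1+M_2$, which
is homotopy equivalent to $M_1\cup_{S^3}M_2$. Hence $W$ is $2$-connected,
$H^4(W)=0$, and $H^3(W)$ restricts isomorphically to each boundary
component. The three markings lie in a product of $S^3$ with a contractible
$8$-manifold, so the three classes $x$ extend to a class on $W$, and for
each $n$ the three structures $\sigma+nx$ extend to a string structure on
$W$. This proves additivity of $f$ and $\alpha$. The Poincar\'e dual of $x$
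in $H_8(W,\partial W)$ shows that the $7$-dimensional class of $M_1+M_2$ is
homologous in $W$ to the sum of those of $M_1$ and $M_2$. The pair
$(W,S^3)$ is $6$-connected, and applying the boundary map
$H_7(W,S^3)\cong\pi_7(W,S^3)\to\pi_6(S^3)$ gives additivity of $d$.

{\it Second, we compute $f$ for the bundles.} Write $f_{r,s}$ for the
function of $M_{r,s}$. The disk bundle of $\xi_{r,s}$ is $6$-connected, and
its unique string structure has boundary $\sigma$. Therefore
$\alpha(M_{r,s})=0$ and $f_{r,s}(0)=0$.

Consider $M=Sp(2)$. Its left invariant framing $L$ induces a string
structure $\sigma+n_0x$. Put $F(k)=f_{1,0}(n_0+k)$. By Smith's theorem
$F(0)\ne 0$.

We claim that $F$ is a polynomial of degree at most $2$ over $\Z_3$. The
standard representation $g\co Sp(2)\to SO(8)\subset SO$ induces an
isomorphism on $\pi_3$. After replacing $g$ by its pointwise inverse if
necessary, twisting $L$ by the pointwise power $g^k$ therefore gives a
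stable framing that induces $\sigma+(n_0+k)x$. By the Pontrjagin--Thom
construction its class in $\pi_{10}^s$ is $\langle u^k,[M]\rangle$. Here
$[M]\in\pi_{10}^s(M_+)$ is the fundamental class given by $L$, and $u=J(g)$
is a unit of the stable cohomotopy ring $\pi^0_s(M)$. Write $u=1+y$, where
$y$ is a reduced class. Then $y^3$ factors through the reduced diagonal
$M\to M\wedge M\wedge M$. The $12$-skeleton of the target is $S^9$, and
every map $M\to S^9$ factors up to homotopy through the collapse
$M\to S^{10}$. Since $\pi_{10}(S^9)=\Z_2$, we get $2y^3=0$. Consequently
\[
u^k=1+ky+\binom k2 y^2\quad\text{in}\quad\pi_s^0(M)\otimes\Z[1/2]
\]
for all $k\in\Z$, which proves the claim. In particular $F$ has period $3$.

Next, $F$ is even. The inversion of $Sp(2)$ acts by $-1$ on $H^3$. Its
differential at the identity is $-1\in SO(10)$, so it preserves the
orientation and carries $L$ to the right invariant framing, up to homotopy.
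The two framings differ by the adjoint representation. On the subgroup
$Sp(1)\times 1$, which generates $\pi_3(Sp(2))$, this representation is the
sum of $\mathbb H$, the adjoint representation $\mathrm{Im}\,\mathbb H$,
and a trivial one. So it represents $1+2=3$ times a generator of
$\pi_3(SO)$. It follows that $F(k)=F(\pm 3-k)=F(-k)$.

Thus $F(k)=ak^2+F(0)$ for some $a\in\Z_3$. As $F(-n_0)=f_{1,0}(0)=0$ and
$F(0)\ne0$, both $a$ and $n_0$ are nonzero modulo $3$. Choose $\beta$ so
that $a=1$, and let $\varepsilon=\pm1$ be the residue of $n_0$. Then
\[
f_{1,0}(n)=(n-n_0)^2-n_0^2=n^2+\varepsilon n.
\]
Quaternionic conjugation in the fibers is a diffeomorphism
$M_{1,0}\to M_{0,1}$. It extends over the disk bundles, reverses the
orientation, and changes the sign of $x$. Hence
$f_{0,1}(n)=-f_{1,0}(-n)$, and additivity yields
\begin{equation}\label{formula}
f_{r,s}(n)=(r-s)n^2+\varepsilon(r+s)n.
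\end{equation}
Connected sum with $\Sigma$ adds the constant $\beta(\Sigma)$ to $f$.

{\it Third, we note that a homotopy equivalence $M'\to M$ between manifolds
in $\CC$ is homotopic to a diffeomorphism $M'\to M\#\Sigma$ followed by the
standard homeomorphism onto $M$.} Indeed, as
$\pi_3(G/O)=\pi_7(G/O)=0$, the normal invariant is pulled back from
$\pi_{10}(G/O)$ by the collapse $M\to S^{10}$. The map
$\Theta_{10}\to\pi_{10}(G/O)$ is injective because $L_{11}(\Z)=0$, so it is
bijective. Hence the normal invariant equals that of $M\#\Sigma\to M$ for
some $\Sigma$. Using $L_{11}(\Z)=0$ once more, we obtain the assertion from
the surgery exact sequence.

We also record that every $M\in\CC$ is stably parallelizable. Since
$\pi_2(SO)=\pi_6(SO)=0$, the only obstruction lies in $\pi_9(SO)$. It
belongs to the kernel of $J$ (see~\cite{KM}), and so vanishes.

{\it Fourth, we treat marked manifolds with $d=0$.} Such a manifold is
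homotopy equivalent to $(S^3\vee S^7)\cup_\gamma e^{10}$, with the cells
oriented by $x$, its Poincar\'e dual, and the fundamental class. By
Hilton's theorem
\[
\gamma\in\pi_9(S^3\vee S^7)=
\pi_9(S^3)\oplus\pi_9(S^7)\oplus\Z\,[\iota_3,\iota_7].
\]
The last component of $\gamma$ is determined by the cup product, and is the
same for all these manifolds. Stable parallelizability implies that
$\gamma$ is stably trivial, so its component in the stable group
$\pi_9(S^7)$ is zero. As $\pi_9(S^3)$ has order $3$, there are at most
three possibilities for the manifold, up to homotopy equivalences that
preserve the orientation and $x$.

By the third step, such an equivalence can change $f$ only by a translation
of the variable and an additive constant. By~(\ref{formula}) the functions
$f_{t,t}(n)=2\varepsilon tn$ have different slopes for $t=0,1,2$. So these
three bundles realize all the possibilities. Using the third step again, we
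conclude that a marked manifold with $d=0$ is diffeomorphic to some
$M_{t,t}\#\Sigma$ with $t\in\{0,1,2\}$, by a diffeomorphism that preserves
the orientation and $x$. In particular, its function $f$ is affine.

Suppose in addition that $\alpha=0$ and $f=0$. Then $t=0$ and $\Sigma$ is
standard, so the manifold is $S^3\times S^7$, with a marking homotopic to
the standard one. By general position the core spheres of the two markings
are isotopic. By uniqueness of tubular neighborhoods the markings then
differ, up to ambient isotopy, by a map $(v,z)\mapsto(v,\rho(v)z)$ with
$\rho\co S^3\to SO(7)$. The same formula defines a diffeomorphism of
$S^3\times S^7$. Thus the only element of $\GG$ with $d=0$, $\alpha=0$ and
$f=0$ is the zero element.

{\it Finally, we reduce the general case to this one.} Let $M\in\GG$.
Adding $M_{-d(M),0}$ makes $d$ zero, and therefore makes $f$ affine. Adding
a suitable $M_{t,t}$ then makes $f$ constant, and a connected sum with a
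homotopy sphere makes $f$ and $\alpha$ zero. The result is the zero
element. All the summands are invertible, so $M=M_{r,s}\#\Sigma$ in $\GG$
for some $r,s,\Sigma$. Hence $\GG$ is a group, and the homomorphism
$(d,\alpha,f)$, having trivial kernel, is injective.

By~(\ref{formula}) we have $f(n)=dn^2+\ell n+c$, where $d=r-s$,
$\ell=\varepsilon(r+s)$ and $c=\beta(\Sigma)$. If $3\nmid d$, the critical
point is $n=d\ell$, and $\mu=c-d\ell^2$. If $3\mid d$, then $\mu=c$ when
$\ell=0$, and $\mu=\infty$ otherwise. This is the formula in the theorem.
Reversing the orientation changes the signs of $d$ and $f$, and hence that
of $\mu$.

Now let $M,M'\in\CC$ have the same $d$, $\alpha$, $\mu$. Both have
markings, because $\pi_3$ is generated by an embedded sphere, whose normal
bundle is trivial. Let $f$, $f'$ be the corresponding functions. If
$3\nmid d$, both have the form $d(n-n_1)^2+\mu$, possibly with different
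$n_1$. If $3\mid d$, then either both equal the constant $\mu$, or both are
affine of slope $\pm1$. In every case $f'(n)=f(\pm n+k)$ for some sign and
some $k\in\Z$. Precomposing the marking of $M$ with reflections of both
$S^3$ and $D^7$ replaces $f(n)$ by $f(-n)$. Precomposing it with
$(v,z)\mapsto(v,\rho(v)z)$ translates $n$, and every translation arises,
since $\pi_3(SO(7))\to\pi_3(SO)$ is an isomorphism. So the markings can be
chosen with $f=f'$. Then $M=M'$ in $\GG$, and the manifolds are
orientation-preservingly diffeomorphic. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inertia}]
Connected sum with a sphere of order $3$ preserves $d$ and $\alpha$, and it
changes $\mu$ unless $\mu=\infty$. So an orientation-preserving
diffeomorphism $M_{r,s}\#\Sigma\to M_{r,s}$ exists exactly when
$r\equiv s\not\equiv0\pmod 3$. An orientation-reversing one requires
$d=-d$, hence $r\equiv s\pmod 3$. If $r\equiv s\equiv0\pmod 3$ there is
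none, because $\mu(\pm M_{r,s})=0$ while $\mu(M_{r,s}\#\Sigma)\ne0$.

For fixed $d=r-s$, the sum $r+s$ takes every value modulo $3$. Thus on the
bundles $\mu$ takes the two values $0,-d$ if $3\nmid d$, and the two values
$0,\infty$ if $3\mid d$. This gives $24$ oriented types. Orientation
reversal fixes the four with $d\in\{0,6\}$, which leaves $14$ unoriented
types.

By the third step above, two manifolds in $\CC$ are homeomorphic if and
only if they differ by a homotopy sphere, up to orientation. By
Theorem~\ref{main} this means that they have the same $\pm d$, and that
their invariants $\mu$ are both finite or both infinite. There are $7+3=10$
such classes, and each contains a bundle. Lastly, $M_{1,0}$ and $M_{2,1}$
both have $d=1$, and have $\mu=-1$ and $\mu=0$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bundles}]
Part (a) is the argument of~\cite{GZ} combined with a reflection of $S^7$.
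By~\cite[Theorem F and Section 3]{GZ}, there is a cohomogeneity one action
of $S^3$ on $S^4$, with singular orbits of codimension two, that lifts to
every principal $S^3$-bundle over $S^4$ and commutes there with the
principal action. Let $P_k$ be the pullback of the Hopf bundle
$\nu\co S^7\to S^4$ by a map of degree $k$. The fiber product $Q$ of $P_k$,
$P_l$ and $P_1=S^7$ is then a cohomogeneity one $(S^3)^4$-manifold with
singular orbits of codimension two. By~\cite[Theorem E]{GZ} it has an
invariant metric with $\sec\ge 0$. We view $Q$ as a principal
$S^3\times S^3$-bundle over $S^7$. By O'Neill's formula its associated
vector bundles and sphere bundles have complete metrics with $\sec\ge0$.

The bundle $\nu^*P_k$ is classified by the image of
\[
(k\iota_4)\circ\nu=k\nu\pm\binom k2[\iota_4,\iota_4]
\]
in $\pi_7(BS^3)=\pi_7(S^4)/\langle\nu\rangle$, where the sign does not
depend on $k$. The classes $\nu$ and $[\iota_4,\iota_4]$ generate
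$\pi_7(S^4)$~\cite{Tod}, so this image is $\binom k2$ times a fixed
generator. Modulo $12$, the numbers $\binom k2$ take the values
$0,1,3,4,6,7,9,10$, which are all the residues congruent to $0$ or $1$
modulo $3$. Pulling back by a reflection of $S^7$ replaces $(r,s)$ by
$(-r,-s)$. We therefore obtain all pairs whose reductions modulo $3$ lie
both in $\{0,1\}$ or both in $\{0,-1\}$. These are the $112$ pairs with
$rs\not\equiv-1\pmod3$.

For (b), note that $rs\equiv-1\pmod 3$ holds exactly when $3\nmid r-s$ and
$3\mid r+s$. By Theorem~\ref{main} these are exactly the bundles with
$3\nmid d$ and $\mu=0$. Up to orientation we have $d\in\{1,2,4,5\}$, and
the manifold differs from $M_{d,0}$ by a homotopy sphere.

For (c), the soul theorem~\cite{CG} identifies the total space $E$ of
$\xi_{r,s}$ with the normal bundle of a soul. The soul is homotopy
equivalent to $S^7$, so it has codimension $4$. The boundary of a
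sufficiently thin metric tube around it has $\sec\ge0$ in the induced
metric~\cite{GW}. Choose a disk bundle of $\xi_{r,s}$ that contains the
tube in its interior. The inclusion of the tube is a homotopy equivalence.
The region between the two boundaries is simply connected by general
position, and so are both boundaries. By excision and duality the region is
an $h$-cobordism, so the boundary of the tube is diffeomorphic to
$M_{r,s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curv}]
By Theorem~\ref{main} and Proposition~\ref{bundles}, every $M\in\CC$ is
homeomorphic to a bundle $N=M_{r,s}$ with $\sec\ge0$. The linear
$S^2$-bundles over $S^7$ have $\sec\ge0$ by~\cite{GZ}. Linear sphere
bundles over $S^7$ with fiber dimension other than $2$ and $3$ are trivial,
since $\pi_6(SO(m))=0$ for $m\ne3,4$.

Let $k\ge10$. A homotopy equivalence from $M$ to the interior of
$N\times D^{k+1}$ is homotopic to an embedding, by general position. Both
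$M$ and $N$ are stably parallelizable, so the normal bundle is stably
trivial. As its rank exceeds $\dim M$, it is trivial. As in the previous
proof, the complement of an open tubular neighborhood is a simply connected
$h$-cobordism. Hence $M\times S^k$ is diffeomorphic to $N\times S^k$, which
carries a product metric with $\sec\ge0$.
\end{proof}

\end{document}
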